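\documentclass[aps,prx,reprint]{revtex4-2}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\sa}{\mathsf a}
\newcommand{\sw}{\mathsf s}
\newcommand{\eq}{{\rm eq}}

\begin{document}

\title{Sharp Formation Times for \(U(1)\)-Covariant Quantum Error Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum memory that conserves charge can hide its logical charge only as
fast as that charge spreads.  In one-dimensional number-conserving brickwork
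circuits, a product encoding is known to need \(\Omega(n^2)\) cycles to reach
the optimal \(n^{-1/2}\) erasure error, and the recently determined spectral
gap makes \(O(n^3)\) cycles sufficient.  We use a multiscale two-copy
Poincar\'e inequality and an entropy-production bound on circuit-to-circuit
fluctuations to find the formation time at every erasure rate below one half.
It is \(\Theta(n^2)\) for typical product encodings and \(\Theta(n^2\log n)\)
for the worst initial encoding.  For the domain-wall encoding, the
second-moment estimate that had been proposed as a route to quadratic depth
is false: it first holds at depth \(\Theta(n^2\log n)\).  The diffusive speed
limit is therefore attained typically, and no initialization exceeds it by
more than a logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

An erasure code works by keeping logical information out of every set of
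cells that is likely to be lost.  If the encoder conserves excitation number
and the logical states differ in charge, the lost charge always reveals
something.  Exact correction is then impossible, and the accuracy of
approximate correction is limited by the system
size~\cite{Eastin2009,Faist2020}.  Global charge-conserving random unitaries
come close to these limits~\cite{Kong2022}.  On a chain, the cost of
imitating them with nearest-neighbor gates is a separate question.

Sheng~\cite{Sheng2026} formulated this question for one logical qubit in the
two central charge sectors of \(n\) cells, each erased with probability
\(p<1/2\).  That work found the optimal trace-distance error, of order
\(n^{-1/2}\), and proved that the local-Haar brickwork circuit needs
\(\Omega(n^2)\) cycles to reach it from a product encoding.  It obtained an
\(O(n^3)\) bound for the classical part of the error and left the matching
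quantum upper bound as its Problem~O1.  Yada~\cite{Yada2026} has since proved
that the second-moment gap of this circuit is \(\Theta(n^{-2})\), as
conjectured by Hearth \emph{et al.}~\cite{Hearth2025}.  Inserted into the
conditional theorem of Ref.~\cite{Sheng2026}, this gives \(O(n^3)\) for the
full channel, which is the best upper bound known to us.  The extra factor
\(n\) is the logarithm of an exponentially large initial norm.  The analogous
factor was recently removed for circuits without a conservation
law~\cite{Li2026,Thabet2026,Cho2026}, where no hydrodynamic modes are present.

We prove three results.  First, with the logical qubit at any prescribed site
and a uniformly random half-filled product background, the error exceeds the
optimum by a relative amount \(O(e^{-ct/n^2}+n^{-1/2})\) after \(t\geq Cn^2\)
cycles (Theorem~\ref{thm:typical}).  The quadratic speed limit is thus tight
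for typical members of the class for which it was proved.  Second,
\(O(n^2\log n)\) cycles suffice for every initial code, entangled or not, and
some codes need this many (Theorem~\ref{thm:all}).  Third, the low-support
leakage estimate proposed in Problem~O1 is false for the domain-wall code for
which it was posed.  The quantity in question is exponentially large at every
depth of order \(n^2\) (Theorem~\ref{thm:wall}).

We do not determine the exact order of the trace-distance formation time of
the domain-wall code itself.  Our results reduce its upper bound from \(n^3\)
to \(n^2\log n\), while its lower bound remains \(n^2\).

\section{Model and error functionals}
\label{sec:model}

Let \(n=2q+1\), with sites \(0,\ldots,n-1\) and bonds \(b=(b,b+1)\).  Write
\(\cX_r\) for the bit strings of weight \(r\), and put
\(\cX=\cX_q\cup\cX_{q+1}\) and \(N=|\cX|=2\binom nq\).  Let \(\cH\) be the
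span of \(\cX\), with projector \(\Pi=\Pi_q+\Pi_{q+1}\).  A \emph{code} is an
isometry \(V_0:\mathbb C^2\to\cH\) for which \(V_0|0\rangle\) has charge
\(q\) and \(V_0|1\rangle\) has charge \(q+1\).  A \emph{product code} has
codewords \(|x\rangle\) and \(|x'\rangle\), where the background
\(x\in\cX_q\) is empty at the logical site \(s_0\) and \(x'\) is obtained by
filling that site.  The \emph{domain-wall code}, called the canonical boundary
code in Ref.~\cite{Sheng2026}, has \(s_0=0\) and sites \(1,\ldots,q\)
occupied.

The encoder is \(V=UV_0\), where \(U\) consists of \(t\) cycles.  Each cycle
is a layer on the even bonds followed by a layer on the odd bonds.  The gates
are independent Haar elements
\begin{equation}
G=1\oplus U_1\oplus e^{i\alpha},\qquad
(U_1,e^{i\alpha})\in U(2)\times U(1).
\end{equation}
With a reference qubit \(R\) maximally entangled with the input, the error for
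an erased set \(E\) and its average are
\begin{equation}
D_E=\tfrac12\|\rho_{RE}-\rho_R\otimes\rho_E\|_1,
\qquad
\cD(t)=\E_{U,E}D_E ,
\end{equation}
where \(E\) has the law \(\pi_p(E)=p^{|E|}(1-p)^{n-|E|}\).  We fix
\(0<p<\beta<1/2\).  The positive constants \(C,c\) depend only on \(p,\beta\)
and may change between lines, and \(n\) is always sufficiently large.

For an operator \(B\) on \(\cH\), let \(B_E\) be its reduction to \(E\), and
define
\begin{equation}
\begin{gathered}
Q_E(B)=2^{|E|}\|B_E\|_2^2,\quad
Q(B)=\sum_{|E|\leq\beta n}\pi_p(E)Q_E(B),\\
B^{\eq}=\frac2N\sum_{r=q,q+1}\Tr(\Pi_rB)\,\Pi_r .
\end{gathered}
\end{equation}
Put \(Y_\alpha=V_0\sigma_\alpha V_0^\dagger\) for the three logical Pauli
operators.  Each \(Y_\alpha\) is a difference of two pure states, and
\begin{equation}
\rho_{RE}-\rho_R\otimes\rho_E
=\frac14\sum_{\alpha=1}^3\sigma_\alpha^{\mathsf T}\otimes
(UY_\alpha U^\dagger)_E .
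\end{equation}
For every code, \(Y_1^{\eq}=Y_2^{\eq}=0\) and
\(Y_3^{\eq}=2(\Pi_q-\Pi_{q+1})/N\).  Put
\(\overline D_{n,|E|}=\frac14\|(Y_3^{\eq})_E\|_1\).  The triangle and
Cauchy--Schwarz inequalities give
\begin{equation}
D_E\leq\overline D_{n,|E|}
+\frac14\Bigl[\sum_\alpha
Q_E(UY_\alpha U^\dagger-Y_\alpha^{\eq})\Bigr]^{1/2}.
\label{eq:reduction}
\end{equation}

We use two bounds from Appendices~C and~E of Ref.~\cite{Sheng2026}.  Every
code obeys, at every depth,
\begin{equation}
\cD(t)\geq M_{\eq}:=\E_E\overline D_{n,|E|}
=\sqrt{\frac{p+o(1)}{2\pi(1-p)n}},
\label{eq:floor}
\end{equation}
and every product code obeys
\begin{equation}
\cD(t)\geq\frac{p}{144\,t^{1/4}},\qquad t\geq1.
\label{eq:speed-limit}
\end{equation}
We define \(t_{\rm form}\) as the least \(t\geq1\) with
\(\cD(t)\leq2M_{\eq}\).  The truncated replica functional and the centered
covariance of that work are, in the present notation,
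\begin{align}
\mathfrak r(t)&=\frac1{16}\sum_\alpha\E\,Q(UY_\alpha U^\dagger),\\
\cF(t)&=\frac1{16}\sum_\alpha
\E\,Q\bigl(UY_\alpha U^\dagger-\E[UY_\alpha U^\dagger]\bigr).
\end{align}

\section{Formation times and their mechanism}
\label{sec:results}

The upper bounds rest on the small number of slow two-copy modes.  Near half
filling, a mode with decay rate much less than \(K/n^2\) is essentially a
polynomial in the charges of about \(\sqrt K\) intervals, possibly multiplied
by the global replica swap.  These polynomials span only
\(\exp[O(\sqrt K\log K)]\) dimensions.  Positivity bounds the weight that an
erasure observable can place on them.  Its exponentially large norm therefore
lies in fast modes and falls to a constant in \(O(n^2)\) cycles.  The same
holds for an ensemble of inputs once its average is spread over \(\cH\).

Applying the spectral gap from that point would cost a further logarithm to
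reach accuracy \(n^{-1/2}\).  We avoid this cost by bounding
circuit-to-circuit fluctuations directly.  A gate perturbs a slow observable
only through local coherence.  We bound that coherence by the two-copy entropy
produced nearby, and the total entropy production is \(O(n)\).  That such
fluctuations should be subleading was argued for charge transport by McCulloch
\emph{et al.}~\cite{McCulloch2023}.

\begin{theorem}[Quadratic achievability for typical product codes]
\label{thm:typical}
Fix any logical site \(s_0\), and draw the background uniformly from
\(\{x\in\cX_q:x_{s_0}=0\}\).  For \(t\geq Cn^2\),
\begin{equation}
\boxed{
0\leq\E_x\cD(t)-M_{\eq}
\leq\frac{C}{\sqrt n}\,e^{-ct/n^2}+\frac Cn .}
\label{eq:typical}
\end{equation}
Here the error is evaluated for each background and each circuit before
averaging.
\end{theorem}

\begin{proof}
The lower bound is Eq.~\eqref{eq:floor}.  Let \(\varphi\) be one of the six
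encoded Pauli eigenstates, chosen uniformly, for a random \(x\).  There are
\(\binom{n-1}q\geq N/4\) backgrounds, so \(\E\varphi\leq2\Pi/N\).
Theorem~\ref{thm:self-averaging} therefore gives
\(\E_x\cF(t)\leq Cn^{-1}e^{-ct/n^2}+Cn^{-2}\).  The circuit averages of
\(Y_1\) and \(Y_2\) vanish, because these operators are off-diagonal.
Theorem~\ref{thm:classical-mean} controls the circuit average of \(Y_3\).
Adding mean and variance,
\[
\sum_\alpha\E\,Q(UY_\alpha U^\dagger-Y_\alpha^{\eq})
\leq Cn^{-1}e^{-ct/n^2}+Cn^{-2}.
\]
Now average Eq.~\eqref{eq:reduction} over \(|E|\leq\beta n\) and use Jensen's
inequality.  The other patterns have probability at most \(e^{-cn}\).
\end{proof}

\begin{theorem}[Worst-case formation time]
\label{thm:all}
For every code, every fixed set with \(|E|\leq\beta n\), and
\(t\geq Cn^2\log n\),
\begin{equation}
\boxed{
\E_UD_E\leq\overline D_{n,|E|}+e^{-ct/n^2}+e^{-cn}.}
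\label{eq:all}
\end{equation}
Conversely, let logical zero fill the rightmost \(q\) sites and logical one
the leftmost \(q+1\) sites.  For fixed \(0<\epsilon<1\), this code has
\(\cD(t)\geq\frac12-o(1)\) throughout
\begin{equation}
1\leq t\leq\frac{1-\epsilon}{2\pi^2}\,n^2\log n .
\label{eq:window}
\end{equation}
\end{theorem}

\begin{proof}
For Eq.~\eqref{eq:all}, apply Theorem~\ref{thm:thermalization} to the six
encoded Pauli eigenstates and use Eq.~\eqref{eq:reduction}.  The converse is
proved in Appendix~\ref{app:lower}.
\end{proof}

\begin{corollary}[Matching orders]
\label{cor:orders}
For every \(s_0\), every \(0<\delta<1\), and \(n\) large in terms of
\(\delta\), all but a fraction \(\delta\) of the backgrounds satisfy
\begin{equation}
cn^2\leq t_{\rm form}\leq Cn^2\log(2/\delta).
\end{equation}
The maximum of \(t_{\rm form}\) over all codes is \(\Theta(n^2\log n)\).
\end{corollary}

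\begin{proof}
The excess \(\cD(t)-M_{\eq}\) is nonnegative for each background, so Markov's
inequality applies to Eq.~\eqref{eq:typical}.  The lower bound follows from
Eq.~\eqref{eq:speed-limit}.  The last statement follows from
Theorem~\ref{thm:all} after averaging over \(E\).
\end{proof}

\begin{theorem}[Second moments of the domain-wall code]
\label{thm:wall}
For the domain-wall code and \(t\) in the range \eqref{eq:window},
\begin{equation}
\boxed{
\min\{\mathfrak r(t),\cF(t)\}
\geq\exp\bigl[c\,n\,e^{-2\pi^2t/n^2}\bigr].}
\label{eq:wall}
\end{equation}
For \(t\geq Cn^2\log n\), both quantities are at most \(C/n\).
\end{theorem}

The proof is in Appendix~\ref{app:lower}.

\begin{remark}[Status of the proposed second-moment route]
Problem~O1 of Ref.~\cite{Sheng2026} asks for \(\cF(Bn^2)=O(n^{-1})\) for this
code and some constant \(B\).  It offers as alternatives two slow-window
hypotheses, each implying \(\mathfrak r(Bn^2)=O(n^{-1})\).
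Theorem~\ref{thm:wall} disproves all three.  It does not disprove
\(\cD(Bn^2)=O(n^{-1/2})\), since the trace-norm conversion in
Eq.~\eqref{eq:reduction} loses an exponential factor while a macroscopic
density gradient survives.
\end{remark}

\section{Conclusion}

Local number-conserving random circuits produce asymptotically optimal
adjacent-charge erasure codes on the diffusive time scale.  From a typical
product state, \(\Theta(n^2)\) cycles are necessary and sufficient.  From an
arbitrary state, \(O(n^2\log n)\) cycles suffice, and this order is needed
when the two codewords have opposite macroscopic density profiles.  The
statements concern the full quantum decoupling error and hold at every erasure
rate below one half.

\section{Open problems}

\begin{enumerate}
\item[\textbf{P1.}] \textbf{The logarithm for the domain wall.}  Decide
whether this code has \(t_{\rm form}=O(n^2)\).  By Theorem~\ref{thm:wall}, a
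proof cannot use the unweighted functional \(Q\).  A norm weighted by the
evolving density profile is a natural substitute.

\item[\textbf{P2.}] \textbf{The constant and the early-time law.}  Determine
the coefficient of \(n^2\log n\) in the worst case, and decide whether the
\(t^{-1/4}\) lower bound in Eq.~\eqref{eq:speed-limit} is attained by typical
backgrounds for \(1\ll t\ll n^2\).
\end{enumerate}

\appendix

\section{Two-copy geometry near half filling}
\label{app:geometry}

\subsection{Twirls and Dirichlet forms}

Functions on \(\cX\) are identified with diagonal operators.  Their \(L^r\)
norms refer to the uniform probability, and \(\|f\|\) is the \(L^2\) norm.
Let \(\tau_{ij}\) exchange two sites, and put \(\tau_b=\tau_{b,b+1}\) and
\(e_b=1-\tau_b\).  The one-copy twirl \(P_b\) annihilates matrix units that
are off-diagonal on the bond and acts as \(1-e_b/2\) on functions.

On operators over \(\cH\otimes\cH\) we use
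\(\langle\psi,\chi\rangle=N^{-2}\Tr(\psi^\dagger\chi)\).  Let \(T_b\) be the
twirl by \(G\otimes G\), let \(T_{ij}\) be the same twirl on an arbitrary pair
of sites, and put \(S_b=P_b\otimes P_b\).  These are orthogonal projections.
Since every gate fixes the range of \(P_b\),
\begin{equation}
T_bS_b=S_b,\qquad T_b-S_b=T_b\,(1-P_b)^{\otimes2}.
\label{eq:connected}
\end{equation}
Site permutations act on both copies unless stated otherwise.  Left
multiplication by the replica swap \(F\) commutes with each \(T_b\).  The
one-cycle products are \(P,T,S\).  In particular, \(P\) annihilates every
off-diagonal matrix unit.  Their adjoints are the cycles with the odd layer
first, and \emph{every lemma below holds for both orders}.  Define
\begin{equation}
\cE(\psi)=\sum_b\|(1-T_b)\psi\|^2,\qquad
\cE_1(f)=\sum_b\|e_bf\|^2 ,
\end{equation}
and let \(\cE_J\) be the part of \(\cE\) on bonds inside an interval \(J\).

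The diagonal \(\psi(x,y)=\langle x,y|\psi|x,y\rangle\) defines an operator on
\(L^2(\cX)\),
\begin{equation}
(\widehat\psi f)(x)=N^{-1}\sum_y\psi(x,y)f(y).
\end{equation}
Its Hilbert--Schmidt norm equals the norm of the diagonal part of \(\psi\).

We need three standard facts.

(F1) On functions of \(\ell\) bits, \(\sum_{i<j}(1-\tau_{ij})\) has
eigenvalues \(d(\ell+1-d)\), \(0\leq d\leq\ell/2\).  For \(\ell=n\), call the
eigenspaces \(L_d\subset L^2(\cX)\).  On each of the two slices, \(L_d\) is
the irreducible representation \((n-d,d)\) spanned by the permutations of
\begin{equation}
g_d(x)=\prod_{j=0}^{d-1}(x_{2j}-x_{2j+1}),
\label{eq:gd}
\end{equation}
and \(L_0\oplus\cdots\oplus L_d\) consists of the polynomials of degree at
most \(d\)~\cite{Filmus2016}.

(F2) On each slice,
\(\operatorname{Ent}(f^2)\leq Cn^{-1}\sum_{i<j}\|(1-\tau_{ij})f\|^2\), where
\(\operatorname{Ent}(h)=\E[h\log h]-\E h\log\E h\)~\cite{LeeYau1998}.  The
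resulting hypercontractivity~\cite{DSC1996} and (F1) give
\(\|f\|_8\leq C^d\|f\|\) for \(f\in L_d\), \(d\geq1\).

(F3) By Stirling's formula, a uniform \(x\in\cX\) shows a given pattern on
\(k\) given sites with probability at most \(C2^{-k}\sqrt{n/(n-k+1)}\).  This
is at most \(C2^{-k}\) for \(k\leq n/2\).

Part (b) of the next lemma is the detectability
lemma~\cite{Aharonov2009,Anshu2016}.  Part (c) applies the same argument in a
different metric.

\begin{lemma}[Paths and layers]
\label{lem:layers}
(a) For an interval \(J\),
\(\sum_{i<j\in J}\|(1-T_{ij})\psi\|^2\leq C|J|^3\cE_J(\psi)\).  Also
\(\|(1-\tau_{ij})f\|^2\leq Cn\cE_1(f)\), and hence
\(\cE_1(f)\geq cdn^{-2}\|f\|^2\) on \(L_d\).

(b) For \(t\geq1\),
\[
\cE(T\psi)\leq C(\|\psi\|^2-\|T\psi\|^2),\quad
\cE(T^t\psi)\leq C\|\psi\|^2/t .
\]
The same bounds hold for \((S,\cE)\) and for \((P,\cE_1)\).

(c) Let \(\omega_0\geq0\) be fixed by one layer, and let \(\omega\) be its
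image under the other.  With \(H(\omega)=-\Tr\omega\log\omega\),
\[
\sum_b\Tr\bigl(\sqrt\omega-\sqrt{T_b\omega}\,\bigr)^2
\leq16\,[H(\omega)-H(\omega_0)].
\]
This also holds for the twirls by \(G\otimes\overline G\).
\end{lemma}

\begin{proof}
(a) The SWAP gate belongs to the gate group, so
\(\|(1-\tau_b)\psi\|\leq2\|(1-T_b)\psi\|\).  Moving site \(j\) next to \(i\)
gives \(\|(1-T_{ij})\psi\|\leq2\sum_{b=i}^{j-1}\|(1-T_b)\psi\|\), and likewise
\(\|(1-\tau_{ij})f\|\leq2\sum_{b=i}^{j-1}\|e_bf\|\).  Use Cauchy--Schwarz and
(F1).

For (b) and (c), take any metric contracted by the twirls.  Start from an
operator fixed by the first layer and apply the second layer from left to
right.  Let \(\delta_j\) be the distance moved at gate \(j\), with
\(\delta_j=0\) for absent bonds.  For a bond \(b\) of the first layer, only
the gates \(b\pm1\) fail to commute with \(T_b\).  The final operator is thus
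within \(\delta_{b-1}+\delta_{b+1}\) of a \(T_b\)-invariant one, and \(T_b\)
moves it by at most twice that amount.  Bonds of the second layer do not move
it.  The squared displacements sum to at most \(16\sum_j\delta_j^2\).

In the Hilbert--Schmidt metric, \(\sum_j\delta_j^2\) is the loss of squared
norm in the last layer.  After \(t\) cycles that loss is the expectation of
\(A^{2t-2}(1-A)\leq1/t\) in a vector of norm at most \(\|\psi\|\), where \(A\)
is the compression of the second layer to the range of the first.  This proves
(b).  The argument is the same for \(P\), and for \(S\) because
\(1-T_b\leq1-S_b\).

For (c), use the metric \(\|\sqrt\omega-\sqrt{\omega'}\|_2\).  Channels
contract it, and for equal traces its square is at most the relative entropy
\(D(\omega\|\omega')\).  Both facts are properties of the Petz--R\'enyi
divergence of order \(1/2\)~\cite{Tomamichel2016}.  For a twirl,
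\(D(\omega\|T_j\omega)=H(T_j\omega)-H(\omega)\), and these differences
telescope.
\end{proof}

\subsection{Words and local relations}

Single-site phases belong to the gate group.  The ranges of \(T\) and \(S\)
therefore lie in the span of the matrix units \(|x,y\rangle\langle x',y'|\)
with \(x_i+y_i=x_i'+y_i'\) at every site.  We call such a unit a \emph{word}
and an operator in their span \emph{balanced}.  Each site of a word carries
one of six letters:
\[
\begin{array}{ll}
0,1:&x_i=y_i=x_i'=y_i',\\
\sa_\pm:&x_i=x_i'\neq y_i=y_i',\\
\sw_\pm:&x_i=y_i'\neq y_i=x_i',
\end{array}
\]
with sign \(+\) when \(x_i=1\).  Diagonal words contain no \(\sw\), and \(F\)
exchanges the types \(\sa\) and \(\sw\).  With all other letters fixed, the
coefficients of \(\chi=T_{ij}\psi\) at the sites \(i,j\) satisfy
\begin{align}
\chi(w_i,w_j)&=\chi(w_j,w_i),\tag{R1}\\
\chi(\sa,\sw)&=0,\tag{R2}\\
\chi(0,1)&=\chi(\sa_-,\sa_+)+\chi(\sw_-,\sw_+).\tag{R3}
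\end{align}
Relation (R1) is invariance under SWAP.  Relation (R2) holds for all signs,
because conjugation by controlled-\(Z\) on both copies negates these words.
For (R3), the block with pair charge one in all four strings commutes with
\(U_1\otimes U_1\).  It is thus \(\kappa\) times the identity plus \(\kappa'\)
times the swap, and the three coefficients are
\(\kappa+\kappa',\kappa,\kappa'\).  The six-letter description is familiar
from studies of this circuit~\cite{Rakovszky2018,Rakovszky2019}, and (R2) is
the killing rule of Yada's encounter process~\cite{Yada2026}.  At half
filling, (R3) supplies a macroscopic number of encounter partners, as the
following lemma shows.

For a set \(\Omega\) of words, let \(\psi_\Omega\) be the corresponding part
of \(\psi\).  The \emph{weight} of a word is its number of letters \(\sa\) and
\(\sw\).

\begin{lemma}[Mixed and dilute words are fast]
\label{lem:mixed}
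Let \(M\) be the set of words that have weight at most \(n/8\) or contain both
an \(\sa\) and an \(\sw\).  For balanced \(\psi\),
\begin{equation}
\|\psi_M\|^2\leq Cn\,\cE(\psi)+e^{-cn}\|\psi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let \(m_k\) be the squared norm carried by weight \(k\).  By (R3),
\[
|\psi(0,1)|^2\leq3|\psi(\sa_-,\sa_+)|^2+3|\psi(\sw_-,\sw_+)|^2+3|\xi|^2,
\]
where \(\xi\) is a signed sum of the three corresponding coefficients of
\((1-T_{ij})\psi\).  Sum this over ordered pairs of sites and words of weight
\(k\).  Such a word has at least \(q-k/2\) letters of each of the kinds \(0\)
and \(1\).  A word of weight \(k+2\) occurs on the right at most \((k+2)^2/4\)
times.  Thus
\[
(q-k/2)^2m_k\leq\tfrac34(k+2)^2m_{k+2}+\xi_k,
\]
where \(\xi_k\geq0\) and \(\sum_k\xi_k\leq Cn^3\cE(\psi)\) by
Lemma~\ref{lem:layers}(a).  For \(k\leq n/4\), this gives
\(m_k\leq\frac12m_{k+2}+Cn^{-2}\xi_k\).  Iterating up to weight \(n/4\) and
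summing,
\[
\sum_{k\leq n/8}m_k\leq n2^{-n/16}\|\psi\|^2+Cn\,\cE(\psi).
\]

In every other word of \(M\), one of the two types occurs at least \(n/16\)
times.  Since \(F\) preserves \(\cE\), it suffices to treat the set \(M'\) of
words with at least \(n/16\) letters \(\sa\) and at least one \(\sw\).  Let
\(\Omega_i\) be the set of all words whose leftmost \(\sw\) is at \(i\), and
let \(\Omega_{ij}\subset\Omega_i\) require an \(\sa\) at \(j\neq i\).  Let
\(i'\) be the neighbor of \(i\) in the direction of \(j\).  The transposition
\(\tau_{i'j}\) is a product of adjacent swaps that avoid \(i\), each used at
most twice.  All of them preserve \(\Omega_i\), so
\[
\|\psi_{\Omega_{ij}}\|^2\leq2\|\psi_{\Omega_{ii'}}\|^2
+Cn\sum_b\|[(1-\tau_b)\psi]_{\Omega_i}\|^2 .
\]
By (R2), \(\|\psi_{\Omega_{ii'}}\|\leq\|(1-T_{ii'})\psi\|\).  Sum over \(i\)
and \(j\).  The sets \(\Omega_i\) are disjoint, so the right side is at most
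\(Cn^2\cE(\psi)\).  The left side is at least \((n/16)\|\psi_{M'}\|^2\).
\end{proof}

\subsection{A multiscale Poincar\'e inequality}

For an integer \(0\leq K\leq n\), divide the chain into
\(m=\lceil\sqrt{K+1}\rceil\) intervals whose lengths differ by at most one.
Let \(W_K\) be the space of functions in \(\bigoplus_{d\leq K}L_d\) that are
invariant under permutations within each interval.  On each slice these are
polynomials of degree at most \(K\) in the \(m\) interval charges.  Hence
\begin{equation}
\dim W_K\leq2(K+1)^m\leq\exp[C(K+1)^{3/5}].
\label{eq:dimension}
\end{equation}
Let \(\Theta_K\) be the orthogonal projection onto \(W_K\otimes W_K\).  Then
\begin{equation}
\|\Theta_K\psi\|^2\leq\dim W_K\,\|\widehat\psi\|_{\rm op}^2 .
\label{eq:low-part}
\end{equation}

\begin{lemma}[Multiscale two-copy inequality]
\label{lem:multiscale}
For balanced \(\psi\) and \(0\leq K\leq n\),
\begin{equation}
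\boxed{
\|\psi\|^2\leq2\|\Theta_K\psi\|^2+2\|\Theta_KF\psi\|^2
+\frac{Cn^2}{K+1}\,\cE(\psi).}
\label{eq:multiscale}
\end{equation}
\end{lemma}

\begin{proof}
Let \(\psi_{\rm d}\) be the diagonal part, and let \(\tau_{ij}^{(1)}\) act
only on the first string.  It changes \((x,y)\) only if \(x_i\neq x_j\).  If
\(y_i=y_j\), it agrees with \(\tau_{ij}\) and (R1) applies.  Otherwise it
exchanges a pair of letters \(\{0,1\}\) with a pair \(\{\sa_+,\sa_-\}\), and
(R1) and (R3) apply.  For any interval \(J\), Lemma~\ref{lem:layers}(a) gives
\begin{equation}
\sum_{i<j\in J}\|(1-\tau_{ij}^{(1)})\psi_{\rm d}\|^2
\leq C|J|^3\cE_J(\psi)+C\|\psi_{M_J}\|^2 .
\label{eq:one-copy-swaps}
\end{equation}
Here \(M_J\subset M\) consists of the words with exactly two letters \(\sw\),
both in \(J\).  Each such word arises from only one pair \(\{i,j\}\).

Apply Eq.~\eqref{eq:one-copy-swaps} first to each of the \(m\) intervals.  By
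(F1), dividing by \(|J|\) bounds the squared distance from \(\psi_{\rm d}\) to
the functions symmetric in \(x_J\).  Then apply it to the whole chain.
Dividing by \((K+1)n\) bounds the squared norm of the part of degree greater
than \(K\) in \(x\).  The same estimates hold for \(y\).  The projections
involved commute, and their product on diagonal operators is \(\Theta_K\).
Since the \(m\) intervals have length at most \(2n/\sqrt{K+1}\) and their sets
\(M_J\) are disjoint,
\[
\|\psi_{\rm d}\|^2\leq\|\Theta_K\psi\|^2
+\frac{Cn^2}{K+1}\cE(\psi)+C\|\psi_M\|^2 .
\]
Every word has no \(\sw\), has no \(\sa\), or lies in \(M\).  Add the same
bound for \(F\psi\), use Lemma~\ref{lem:mixed} with \(n\leq2n^2/(K+1)\), and
absorb \(e^{-cn}\|\psi\|^2\) on the left.
\end{proof}

\section{Diffusive smoothing and arbitrary inputs}
\label{app:smoothing}

\subsection{The two endpoints}

Call an ensemble of pure states \(\varphi\) on \(\cH\) \emph{warm} if
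\(\E\varphi\leq4\Pi/N\).  For a warm ensemble and \(|E|\leq\beta n\), define
\begin{equation}
u=N^2\,\E\,\varphi^{\otimes2},\qquad
O_E=2^{|E|}\,\Pi^{\otimes2}F_E\,\Pi^{\otimes2},
\end{equation}
where \(F_E\) swaps the replicas on \(E\).  Put
\(O=\sum_{|E|\leq\beta n}\pi_p(E)O_E\).  For Hermitian \(B\),
\begin{equation}
\langle O_E,B\otimes B\rangle=N^{-2}Q_E(B).
\end{equation}
All three operators have norm at most \(2^n\).

Let \(\cC\) be the convex cone generated by the squares \(B\otimes B\) of
Hermitian operators.  Two elements of \(\cC\) have a nonnegative inner
product, and \(\widehat\psi\) is positive semidefinite for \(\psi\in\cC\).
The cone is preserved by \(T_b\), by \(S_b\), and by \(T^t-S^t\), because
\begin{equation}
(T^t-S^t)(B\otimes B)=\E\,(UBU^\dagger-P^tB)^{\otimes2}.
\label{eq:cone}
\end{equation}
It contains \(u\).  It also contains
\(O_E=\sum_\sigma(\Pi\sigma\Pi)^{\otimes2}\), where \(\sigma\) runs over the
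Pauli strings supported in \(E\).  We write \(\Gamma\) for transposition of
the second copy.

\begin{lemma}[Bounds valid at every depth]
\label{lem:endpoints}
Let \(\psi\) be obtained from \(u\), or from \(O_E\) or \(O\), by twirls
\(T_b\).

(a) In the first case \(\psi\geq0\), and in the second \(\psi^\Gamma\geq0\).
The measure \(N^{-2}\psi(x,y)\) is nonnegative, with both marginals at most
\(C/N\).  Moreover,
\(\|\widehat\psi\|_{\rm op}+\|\widehat{F\psi}\|_{\rm op}\leq C\).

(b) In the second case \(\|\Theta_KF\psi\|\leq e^{-cn}\) for all \(K\leq n\).
This persists under further maps of the form \(T^t-S^t\).
\end{lemma}

\begin{proof}
We have \(u\geq0\) and \(F_E^\Gamma\geq0\).  Under \(\Gamma\), the map \(T_b\)
becomes the twirl by \(G\otimes\overline G\), so both kinds of positivity
persist.  The marginal \(N^{-1}\Tr_2\psi\) evolves by the maps \(P_b\).  It
starts below \(C\Pi\), by warmness for \(u\) and by (F3) for \(O_E\), and so
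remains below \(C\Pi\).  The kernel \(\psi(x,y)\) is symmetric, and the Schur
test bounds \(\|\widehat\psi\|_{\rm op}\).  In the first case \(F\psi=\psi\).

In the second case write \(\psi=\sum_\mu B_\mu\otimes B_\mu\).  Then
\((F\psi)(x,y)=\sum_\mu|\langle x|B_\mu|y\rangle|^2\), so the Schur test gives
\[
\|\widehat{F\psi}\|_{\rm op}\leq N^{-1}
\Bigl\|\sum_\mu B_\mu^2\Bigr\|_{\rm op}.
\]
Initially the right side is at most \(4^{\beta n}/N\leq e^{-cn}\).  Twirls do
not increase it.  Neither does the map in Eq.~\eqref{eq:cone}, since
\(\E(UBU^\dagger-P^tB)^2\leq P^t(B^2)\).  This finishes (a), and
Eqs.~\eqref{eq:dimension} and \eqref{eq:low-part} give (b).
\end{proof}

The next proof follows Nash's method~\cite{Nash1958}.  The subexponential
dimension in Eq.~\eqref{eq:dimension} is what makes the total time quadratic.

\begin{lemma}[Smoothing in diffusive time]
\label{lem:smoothing}
If \(\psi\) is \(u\), \(O_E\), or \(O\), then \(\|T^t\psi\|\leq C\) for
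\(t\geq Cn^2\).
\end{lemma}

\begin{proof}
The sequence \(y_t=\log\|T^t\psi\|^2\) is nonincreasing, and \(y_0\leq2n\).
Suppose that \(t\geq1\) and that \(y_t\) exceeds a large constant.  Choose
\(K=\min\{n,\lfloor y_t^{3/2}\rfloor\}\).  By Eqs.~\eqref{eq:dimension} and
\eqref{eq:low-part} and Lemma~\ref{lem:endpoints}(a), the first two terms on
the right of Eq.~\eqref{eq:multiscale} sum to at most
\(\exp(Cy_t^{9/10})\leq\frac12e^{y_t}\).  Thus
\(\cE(T^t\psi)\geq c(K+1)n^{-2}e^{y_t}\), and Lemma~\ref{lem:layers}(b) gives
\[
y_{t-1}-y_t\geq cn^{-2}\min\{n,y_t^{3/2}\}.
\]
The sequence therefore spends at most \(1+Cn^2(2^j/n+2^{-j/2})\) cycles in
\([2^j,2^{j+1})\).  The sum over \(1\leq2^j\leq2n\) is \(O(n^2)\).
\end{proof}

\subsection{One-copy consequences and thermalization}

Part (a) below is the usual log-Sobolev mixing
argument~\cite{LeeYau1998,DSC1996}, adapted to parallel updates.

\begin{lemma}[One-copy relaxation]
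\label{lem:one-copy}
(a) If \(t\geq Cn^2\log n\), then \(P^t\varphi\leq4\Pi/N\) for every state
\(\varphi\) on \(\cH\).

(b) Let \(\mathcal B_d\) be a real orthonormal basis of \(L_d\).  For every
constant \(A\geq1\) and \(t\geq C_An^2\),
\begin{equation}
\sum_{d\geq1}A^d\sum_{f\in\mathcal B_d}
\bigl[\|P^tf\|^2+n^2\cE_1(P^tf)\bigr]\leq e^{-ct/n^2}.
\label{eq:trace}
\end{equation}
\end{lemma}

\begin{proof}
(a) One cycle makes \(\varphi\) diagonal, so consider a point mass on one
slice.  Let \(h_t\) be its evolved density with respect to the uniform law on
that slice, and put \(y_t=\log\E h_t^2\leq n\).  Jensen's inequality gives
\(\operatorname{Ent}(h_t^2)\geq y_te^{y_t}\).  By (F2) and
Lemma~\ref{lem:layers}, \(y_{t-1}\geq(1+c/n^2)y_t\).  Hence \(\E h_t^2\leq2\)
after \(Cn^2\log n\) cycles.  The same holds for the adjoint chain.  By
Cauchy--Schwarz, all transition densities are at most \(2\) from twice this
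time onward.

(b) Lemma~\ref{lem:layers} gives \(\|P^tf\|\leq e^{-cdt/n^2}\|f\|\) on
\(L_d\).  The uniform ensemble of basis states is warm, and its operator
\(u_*\) has \(\widehat u_*=1\).  By Eq.~\eqref{eq:cone} and
Lemma~\ref{lem:smoothing}, for some \(t_0=O(n^2)\),
\begin{align*}
\|P^{2t_0}\|_{\rm HS}^2&=\langle u_*,S^{2t_0}u_*\rangle
\leq\langle u_*,T^{2t_0}u_*\rangle\\
&\leq\|(T^\dagger)^{t_0}u_*\|\,\|T^{t_0}u_*\|\leq C .
\end{align*}
Thus \(\sum_{f\in\mathcal B_d}\|P^tf\|^2\leq Ce^{-cd(t-2t_0)/n^2}\) for
\(t\geq2t_0\).  Finally,
\(\cE_1(P^tf)\leq Ct^{-1}\|P^{\lfloor t/2\rfloor}f\|^2\), and the sum over
\(d\) is geometric.
\end{proof}

\begin{theorem}[Thermalization of every subsystem below one half]
\label{thm:thermalization}
For every pure state \(\varphi\) on \(\cH\), every \(|E|\leq\beta n\), and
\(t\geq Cn^2\log n\),
\begin{equation}
\E\,Q_E(U\varphi U^\dagger-\varphi^{\eq})\leq e^{-ct/n^2}+e^{-cn}.
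\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:one-copy}(a), the evolved states form a warm ensemble after
\(O(n^2\log n)\) cycles.  Lemma~\ref{lem:smoothing} then gives a time
\(t_1=O(n^2\log n)\) at which \(\|N^2T^{t_1}\varphi^{\otimes2}\|\leq C\).  Put
\(\psi=N^2T^{t_1}(\varphi-\varphi^{\eq})^{\otimes2}\).  Every gate commutes
with \(\varphi^{\eq}\), and \(NP^{t_1}\varphi\) and \(N\varphi^{\eq}\) are
bounded in operator norm.  Therefore \(\|\psi\|\leq C\).  Also
\(\Theta_0\psi=0\), because \(W_0\) is spanned by \(\Pi_q\) and \(\Pi_{q+1}\).

Let \(\chi_s=(T^\dagger)^s(1-\Theta_0)O_E\).  Since
\(T_b\Theta_0=\Theta_0T_b=\Theta_0\), the quantity to be bounded equals
\(\langle\chi_{t-t_1},\psi\rangle\), and \(\Theta_0\chi_s=0\).
Lemma~\ref{lem:endpoints} and \(\|\Theta_0F\Theta_0\|_{\rm op}=2/N\) give
\(\|\Theta_0F\chi_s\|\leq e^{-cn}\).  Lemma~\ref{lem:multiscale} with \(K=0\)
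and Lemma~\ref{lem:layers}(b) now yield
\[
\|\chi_s\|^2\leq e^{-cn}+Cn^2(\|\chi_{s-1}\|^2-\|\chi_s\|^2).
\]
By Lemma~\ref{lem:smoothing}, \(\|\chi_s\|\leq C\) at some \(s=O(n^2)\).  From
then on \(\|\chi_s\|^2\leq Ce^{-cs/n^2}+e^{-cn}\).  Cauchy--Schwarz finishes
the proof for \(t\geq2t_1\), after adjusting the constants.
\end{proof}

\section{Self-averaging at quadratic depth}
\label{app:self-averaging}

\subsection{Gradients and runs}

The first lemma uses the Temperley--Lieb relations, whose positivity
properties are a standard tool for the Heisenberg
ferromagnet~\cite{Nachtergaele2004}.

\begin{lemma}[Gradient decay]
\label{lem:gradient}
Let \(f_s\) be a function \(f\) after \(s\) alternating layers, and put
\(a_b(s)=\|e_bf_s\|\).  With unnormalized norms over bonds,
\begin{align}
\|a(s)\|_4&\leq C(s+1)^{-1/8}e^{-cs/n^2}\|a(0)\|_2,
\label{eq:gradient-two}\\
\|a(s)\|_4&\leq C(s+1)^{-3/8}e^{-cs/n^2}\|a(0)\|_1.
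\label{eq:gradient-one}
\end{align}
These bounds also hold if each \(a_b(s)\) is replaced by its supremum over a
fixed set of functions \(f\).
\end{lemma}

\begin{proof}
The antisymmetrizer of three bits vanishes, so \(e_be_{b\pm1}e_b=e_b\).
Together with \(e_b^2=2e_b\), this gives \(\|e_{b\pm1}e_bf\|=\|e_bf\|\).
Applying \(P_b=1-e_b/2\) therefore sets \(a_b\) to zero, increases
\(a_{b\pm1}\) by at most \(a_b/2\), and increases no other entry.  Hence,
entrywise,
\[
a(s)\leq\Lambda^{s-1}(1+\Lambda)a(0),\qquad s\geq1,
\]
where \(\Lambda\) is the simple random walk on the \(n-1\) bonds, killed on
exit.  This inequality survives taking suprema.  The eigenvalues of
\(\Lambda\) are \(\cos(k\pi/n)\), \(1\leq k<n\), and its normalized
eigenvectors have entries of size at most \(\sqrt{2/n}\).  Thus
\(\|\Lambda^s\|_{2\to2}\leq e^{-cs/n^2}\) and
\[
\|\Lambda^s\|_{1\to2}=\|\Lambda^s\|_{2\to\infty}
\leq C(s+1)^{-1/4}e^{-cs/n^2}.
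\]
The inequality \(\|v\|_4^2\leq\|v\|_2\|v\|_\infty\) gives
Eq.~\eqref{eq:gradient-two}.  Splitting the time in half gives
Eq.~\eqref{eq:gradient-one}.
\end{proof}

\begin{lemma}[The replicas rarely agree on a long interval]
\label{lem:runs}
Let \(\psi\) be the image of \(u\) or \(O\) under at least one layer.  For
every interval \(I\) of length \(\ell\),
\begin{equation}
N^{-2}\sum_{x_I=y_I}\psi(x,y)\leq Ce^{-c\ell}.
\label{eq:runs}
\end{equation}
\end{lemma}

\begin{proof}
By shrinking \(I\) we may assume \(\ell\leq n/2\).

For \(u\), the state \(N^{-2}\psi\) is fixed by the last layer, which has at
least \(\ell/2-1\) bonds inside \(I\).  On each of them, twirl the projector
onto agreement of the replicas.  In the block where both bond charges are one,
the result is \(2/3\) times the projector onto the three-dimensional symmetric
subspace.  It vanishes when the bond charges differ.  The left side of
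Eq.~\eqref{eq:runs} is therefore at most the mean of \((2/3)^{k(x)}\), where
\(k(x)\) counts these bonds with charge one in the first copy.  Warmness and
(F3) bound this mean by \(C(5/6)^{\ell/2}\).

For \(O\), the left side equals \(N^{-2}\sum_z\E\,Q(B_z)\).  Here \(z\) runs
over the \(2^\ell\) patterns, and \(B_z\) is a circuit conjugate of the
projector onto \(\{x\in\cX:x_I=z\}\).  Thus \(0\leq B_z\leq\Pi\) and
\(\Tr B_z\leq C2^{-\ell}N\).  Removing the cutoff on \(|E|\) gives
\begin{equation}
Q(B)\leq Q^*(B):=\sum_\sigma p^{|\operatorname{supp}\sigma|}
(\Tr\sigma B)^2,
\label{eq:untruncated}
\end{equation}
with the sum over all Pauli strings.

Let \(\mathcal N_\rho\) be the product depolarizing channel, which multiplies
\(\sigma\) by \(\rho^{|\operatorname{supp}\sigma|}\).  Let \(\|\cdot\|_{(r)}\)
be the Schatten norm for the normalized trace on \(n\) qubits.  Quantum
hypercontractivity~\cite{Montanaro2010} states that
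\(\|\mathcal N_\rho B\|_{(2)}\leq\|B\|_{(1+\rho^2)}\) for Hermitian \(B\) and
\(0\leq\rho\leq1\).  Take \(\rho=p^{1/4}\) and
\(B'=(2^n/N)\mathcal N_\rho B_z\).  The operator \(\mathcal N_\rho\Pi\) is
diagonal, and its entries are probabilities that a sum of \(n\) independent
noisy bits equals \(q\) or \(q+1\).  They are \(O(n^{-1/2})\), so
\(0\leq B'\leq C\).  Also \(\|B'\|_{(1)}\leq C2^{-\ell}\).  Consequently
\[
N^{-2}Q^*(B_z)=\|\mathcal N_\rho B'\|_{(2)}^2
\leq C2^{-2\ell/(1+\sqrt p)} .
\]
Since \(2/(1+\sqrt p)>1\), the sum over \(z\) decays exponentially.
\end{proof}

\subsection{Fluctuations of slow observables}

We now control fluctuations by entropy production, in the spirit of Guo,
Papanicolaou, and Varadhan~\cite{GPV1988}.  The one-gate identity in
Eq.~\eqref{eq:source} is a form of the collision Casimir of
Ref.~\cite{Sheng2026}.  The additional ingredient is the transport identity in
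Eq.~\eqref{eq:transport}.

\begin{lemma}[Variance bound at every depth]
\label{lem:variance}
Let \(\psi_0\) be \(u\) or \(O\).  For every \(t\) and every real
\(f\in L_d\),
\begin{equation}
\boxed{
0\leq\langle(T^t-S^t)\psi_0,f\otimes f\rangle\leq C^d\,n\,\cE_1(f).}
\label{eq:variance}
\end{equation}
\end{lemma}

\begin{proof}
Nonnegativity follows from Eq.~\eqref{eq:cone}.  For \(d=0\) the expression
vanishes, so let \(d\geq1\).

\emph{Reduction to single gates.}  Let \(\psi_k\) be the operator after \(k\)
of the \(2t\) layers.  Let \(f_s\) be \(f\) propagated backward through the
last \(s\) layers.  For \(s=2t-k\), the square \(f_{s+1}^{\otimes2}\) is fixed
by layer \(k\), so it pairs equally with \(\psi_{k-1}\) and \(\psi_k\).  The
expression in Eq.~\eqref{eq:variance} therefore telescopes to
\(\sum_{k=1}^{2t}\Delta_k\), where
\[
\Delta_k=\langle\psi_k,f_s^{\otimes2}-f_{s+1}^{\otimes2}\rangle
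=\sum_i\langle\psi_k,(T_i-S_i)(f^{(i)})^{\otimes2}\rangle .
\]
The sum runs over the bonds of layer \(k\), and \(f^{(i)}\in L_d\) is \(f_s\)
averaged over the bonds of that layer to the right of \(i\).  We have used
\(T_i\psi_k=\psi_k\).  Note that \(\|e_if^{(i)}\|\leq a_i(s)\).

Fix \(k\) and \(i\), and write \(\psi=\psi_k\).  Let \(J_x,J_y,J_z\) be the
Pauli operators on the span of \(|01\rangle,|10\rangle\) at bond \(i\), and
put \(J_+=J_-^\dagger=|01\rangle\langle10|\).  Then
\(e_if^{(i)}=J_z\otimes g\) for a function \(g\) of the other \(n-2\) bits.
The twirls of \(J_z\otimes J_z\) and \(2J_+\otimes J_-\) both equal
\(\frac13\sum_\alpha J_\alpha\otimes J_\alpha\).  By Eq.~\eqref{eq:connected},
\begin{equation}
(T_i-S_i)(f^{(i)})^{\otimes2}
=\tfrac12T_i[(J_+\otimes g)\otimes(J_-\otimes g)].
\label{eq:source}
\end{equation}

\emph{Transport of the coherence.}  For \(j>i\) and an \((n-2)\)-bit string
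\(z\), let \(z^{01}\) be the \(n\)-bit string with \(0\) at \(i\), \(1\) at
\(j\), and \(z\) on the other sites in increasing order.  Define \(z^{10}\)
similarly, and put
\[
A_j=\sum_{z,w}g(z)g(w)\,
|z^{01},w^{10}\rangle\langle z^{10},w^{01}| .
\]
The sum is restricted to pairs that agree on all sites strictly between \(i\)
and \(j\).  The operator in brackets in Eq.~\eqref{eq:source} is \(A_{i+1}\).
Every word of \(A_j\) has an \(\sw\) at \(j\), and one of \(0,1,\sa\) at
\(j+1\).  By (R2), \(T_j\) annihilates the words with an \(\sa\) there.
Applying \(\tau_j\) to the remaining words gives exactly \(A_{j+1}\).  Hence
\begin{equation}
T_jA_j=T_jA_{j+1},
\label{eq:transport}
\end{equation}
and so
\begin{equation}
\begin{aligned}
\langle\psi,A_{i+1}\rangle={}&
\sum_{j=i+1}^{n-2}\langle(1-T_j)\psi,A_j-A_{j+1}\rangle\\
&+\langle\psi,A_{n-1}\rangle .
\end{aligned}
\label{eq:telescoping}
\end{equation}

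\emph{Cost of one step.}  Put \(\omega=N^{-2}\psi\) and
\(\omega'=N^{-2}T_j\psi\).  If \(\psi_0=O\), apply \(\Gamma\) to these two
operators and to all the \(A_j\), which leaves the pairings unchanged.  In
both cases \(\omega,\omega'\geq0\).  Let
\(\eta_j=\|\sqrt\omega-\sqrt{\omega'}\|_2\), with the unnormalized trace.  The
identity
\(\omega-\omega'=\sqrt\omega(\sqrt\omega-\sqrt{\omega'})
+(\sqrt\omega-\sqrt{\omega'})\sqrt{\omega'}\) gives
\begin{equation}
|\Tr(\omega-\omega')A|\leq\eta_j
\bigl[\sqrt{\Tr\omega A^\dagger A}+\sqrt{\Tr\omega'AA^\dagger}\,\bigr].
\label{eq:hellinger}
\end{equation}

Let \(A\) be \(A_j\) or \(A_{j+1}\).  It has at most one nonzero entry in each
row and column.  Thus \(A^\dagger A\) and \(AA^\dagger\) are diagonal, with
entries at most \(\gamma(x)^2\gamma(y)^2\mathbf 1\{x_I=y_I\}\).  Here
\(I=\{i+1,\ldots,j-1\}\), and \(\gamma\) is a site permutation of
\(|e_if^{(i)}|\).  By (F2), \(\|\gamma\|_8\leq C^da_i(s)\).  The diagonals of
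both \(\omega\) and \(\omega'\) have marginals at most \(C/N\).  Both also
satisfy Eq.~\eqref{eq:runs} for \(I\), since \(T_j\) does not act on \(I\).
H\"older's inequality with exponents \((4,4,2)\) now bounds the bracket in
Eq.~\eqref{eq:hellinger} by \(C^da_i(s)^2e^{-c(j-i)}\).

Because \(\Tr\omega\leq C\), the same estimate bounds the last term of
Eq.~\eqref{eq:telescoping} by \(C^da_i(s)^2e^{-cn}\) when \(i\leq n/2\).  For
\(i>n/2\), use the mirror construction, which moves the left \(\sw\) to site
\(0\).  Altogether,
\begin{align*}
|\Delta_k|&\leq C^d\sum_ia_i(s)^2
\Bigl[\sum_je^{-c|j-i|}\eta_j+e^{-cn}\Bigr]\\
&\leq C^d\|a(s)\|_4^2\bigl(\|\eta^{(k)}\|_2+e^{-cn}\bigr),
\end{align*}
where \(\eta^{(k)}\) is the vector \((\eta_j)_j\) at layer \(k\).

\emph{Entropy budget.}  The entropy of \(\omega\) is nondecreasing in \(k\),
and its total increase is at most \((\Tr\omega)\log N^2\leq Cn\).
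Lemma~\ref{lem:layers}(c) for \(k\geq2\), and \(\eta_j\leq C\) for \(k=1\),
give \(\sum_k\|\eta^{(k)}\|_2^2\leq Cn\).  Equation~\eqref{eq:gradient-two}
gives
\[
\sum_s\|a(s)\|_4^4\leq Cn\,\cE_1(f)^2,\quad
\sum_s\|a(s)\|_4^2\leq Cn^2\cE_1(f).
\]
Cauchy--Schwarz over the layers proves Eq.~\eqref{eq:variance}.
\end{proof}

\subsection{From slow observables to the erased subsystem}

\begin{lemma}[The connected propagator is small]
\label{lem:connected}
Let \(t\geq n^2\), \(\mathsf R=T^t-S^t\), and \(K=\lfloor n^{1/7}\rfloor\).
For every \(\psi\),
\begin{equation}
\|\mathsf R^\dagger\psi\|\leq Cn^{-1/14}\|\psi\|
+2\|\Theta_KF\mathsf R^\dagger\psi\| .
\end{equation}
\end{lemma}

\begin{proof}
The operator \(\mathsf R^\dagger\psi\) is balanced, and
Lemma~\ref{lem:layers}(b) gives
\(\cE(\mathsf R^\dagger\psi)\leq Cn^{-2}\|\psi\|^2\).  By
Lemma~\ref{lem:multiscale}, it suffices to prove
\(\|\mathsf R\Theta_K\|_{\rm op}\leq Cn^{-1/14}\).

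Within one layer,
\[
\prod_bT_b-\prod_bS_b
=\sum_b\Bigl(\prod_{j<b}T_j\Bigr)(T_b-S_b)\prod_{j>b}S_j ,
\]
and the summands are mutually orthogonal projections.  By
Eq.~\eqref{eq:connected}, this difference maps a diagonal \(\chi\) to an
operator of squared norm at most \(\sum_b\|(e_b\otimes e_b)\chi\|^2\).  Let
\(a_b(s)\) be the supremum in Lemma~\ref{lem:gradient} over unit vectors of
\(W_K\).  Telescope \(\mathsf R\) over the layers, with the \(S\) layers acting
first.  Operator norms multiply under tensor products, so
\[
\|\mathsf R\Theta_K\|_{\rm op}\leq\sum_s\|a(s)\|_4^2
\leq C\sqrt n\,\|a(0)\|_1^2
\]
by Eq.~\eqref{eq:gradient-one}.

The entry \(a_b(0)\) vanishes unless \(b\) joins two of the \(m\) intervals.
In that case \(\|e_bf\|=\|(1-\tau_{ij})f\|\) for every \(i\) in one interval
and \(j\) in the other.  By (F1), the squares of these norms sum to at most
\(2K(n+1)\).  Thus \(a_b(0)^2\leq CKm^2/n\) and
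\(\|a(0)\|_1^2\leq CK^3/n\).  This gives
\(\|\mathsf R\Theta_K\|_{\rm op}\leq CK^3n^{-1/2}\leq Cn^{-1/14}\).
\end{proof}

\begin{theorem}[Self-averaging for warm inputs]
\label{thm:self-averaging}
For a warm ensemble and \(t\geq Cn^2\),
\begin{equation}
\E_{\varphi,U}\,Q(U\varphi U^\dagger-P^t\varphi)
\leq\frac Cn\,e^{-ct/n^2}+\frac C{n^2}.
\end{equation}
\end{theorem}

\begin{proof}
The left side is \(\langle O,(T^t-S^t)u\rangle\).  Divide the circuit into
\(30\) consecutive blocks of at least \(\lfloor t/30\rfloor\) cycles.  Write
\(\mathsf T_j=\mathsf S_j+\mathsf R_j\) for block \(j\), where \(\mathsf T_j\)
and \(\mathsf S_j\) are the corresponding powers of \(T\) and \(S\).  Expanding
the product gives the Efron--Stein decomposition~\cite{EfronStein1981} over
blocks.  Each term contributes a nonnegative number, because
\(\mathsf S_j\) and \(\mathsf R_j\) preserve \(\cC\).  We must sum all terms
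except the one with \(\mathsf S\) in every block.

The terms with \(\mathsf R\) in all of the blocks \(2,\ldots,29\) sum to
\[
\langle\mathsf R_2^\dagger\cdots\mathsf R_{29}^\dagger
\mathsf T_{30}^\dagger O,\mathsf T_1u\rangle
\leq Cn^{-28/14}+e^{-cn}.
\]
Here Lemma~\ref{lem:smoothing} bounds \(\|\mathsf T_{30}^\dagger O\|\) and
\(\|\mathsf T_1u\|\).  Lemma~\ref{lem:connected} is applied \(28\) times, and
Lemma~\ref{lem:endpoints}(b) bounds its last term each time.

Every other term has \(\mathsf S\) in some block \(2\leq j\leq29\).  By
nonnegativity it suffices to bound, for each such \(j\),
\begin{equation}
\langle O,\mathsf T_{>j}\mathsf S_j\mathsf T_{<j}u\rangle
-\langle O,S^tu\rangle .
\label{eq:classical-block}
\end{equation}
Let \(G_{\rm in}\) and \(G_{\rm out}\) be the kernel operators of
\(\mathsf T_{<j}u\) and \(\mathsf T_{>j}^\dagger O\).  Let
\(\overline G_{\rm in}\) and \(\overline G_{\rm out}\) be their analogues with
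\(\mathsf S\) in place of \(\mathsf T\).  For either subscript,
Eq.~\eqref{eq:cone} and Lemma~\ref{lem:endpoints} give
\(0\leq\overline G\leq G\leq C\).  Put \(\Xi=G-\overline G\), and let
\(\mathsf P\) be the one-copy map of block \(j\) on \(L^2(\cX)\).  Since
\(\mathsf S_j\) annihilates off-diagonal entries,
Eq.~\eqref{eq:classical-block} equals
\begin{multline*}
\Tr(\Xi_{\rm out}\mathsf PG_{\rm in}\mathsf P^\dagger)
+\Tr(\overline G_{\rm out}\mathsf P\Xi_{\rm in}\mathsf P^\dagger)\\
\leq C\Tr(\mathsf P^\dagger\Xi_{\rm out}\mathsf P)
+C\Tr(\mathsf P\Xi_{\rm in}\mathsf P^\dagger).
\end{multline*}
Evaluate the traces in the bases \(\mathcal B_d\).  Lemma~\ref{lem:variance}
bounds the result by
\[
n\sum_{d\geq1}C^d\sum_{f\in\mathcal B_d}
[\cE_1(\mathsf Pf)+\cE_1(\mathsf P^\dagger f)],
\]
which is at most \(Cn^{-1}e^{-ct/n^2}\) by Eq.~\eqref{eq:trace}.
\end{proof}

\section{Classical mean for a random background}
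\label{app:classical}

Let \(\varepsilon=\Pi_q-\Pi_{q+1}\), viewed as a function.  Each \(x\in\cX\)
has \(q+1\) neighbors at Hamming distance one in the other slice.  Let
\(\mathsf A\) average over them.  This operator is self-adjoint, commutes with
site permutations, and anticommutes with multiplication by \(\varepsilon\).
Moreover,
\begin{equation}
\mathsf Ag_d=\Bigl(1-\frac d{q+1}\Bigr)g_d .
\label{eq:up-down}
\end{equation}
Indeed, if \(g_d(x)\neq0\), then \(d\) neighbors give zero and the others give
\(g_d(x)\).  If \(g_d(x)=0\), any nonzero contributions form a cancelling
pair.  The permutations of \(g_d\) and of \(\varepsilon g_d\) thus span
orthogonal subspaces \(L_d^+\) and \(L_d^-\).  By (F1), each is irreducible
and \(L_d=L_d^+\oplus L_d^-\).  The erased subsystem is insensitive to the
second kind of function, and the logical difference is insensitive to the
first.

\begin{lemma}[Functions that change sign between the slices]
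\label{lem:alternating}
For real \(f\in\bigoplus_dL_d^-\), one has \(Q(f/N)\leq Cn^{-1}\|f\|^2\).  In
particular, \(Q(Y_3^{\eq})\leq C/n\).
\end{lemma}

\begin{proof}
First take \(f=\varepsilon\).  Let \(|E|=k\), and let \(\nu\) be the law of
\(x_E\) for uniform \(x\in\cX\).  Pascal's identity gives
\[
(\varepsilon/N)_E(z)=\nu(z)\,\frac{k-2|z|}{n-k+1}.
\]
Distinct spins \(2x_i-1\) have correlation \(-1/n\), so
\(\sum_z\nu(z)(k-2|z|)^2\leq k\).  With (F3), this gives
\(Q_E(\varepsilon/N)\leq Ck\sqrt n\,(n-k+1)^{-5/2}\).  Averaging over the
binomial law of \(k\) yields
\begin{equation}
Q^*(\varepsilon/N)\leq C/n
\label{eq:sign-function}
\end{equation}
for every odd \(n\geq1\).

The form \(Q\) is permutation invariant, and the \(L_d^-\) are inequivalent
irreducible representations.  By Schur's lemma, it suffices to test
\(f=\varepsilon g_d\).  Let primes refer to the chain of the last \(n'=n-2d\)
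sites.  Then \(f=g_d\otimes\varepsilon'\) and \(\|f\|^2=2^dN'/N\).  The form
\(Q^*\) of Eq.~\eqref{eq:untruncated} is multiplicative under tensor products,
and \(Q^*(x_0-x_1)=8p\).  Equation~\eqref{eq:sign-function} for \(n'\) gives
\[
\frac{Q(f/N)}{\|f\|^2}\leq(4p)^d\,\frac{N'}N\,\frac C{n'}
\leq\frac{Cp^d\sqrt n}{(n-2d)^{3/2}}\leq\frac Cn .\qedhere
\]
\end{proof}

\begin{theorem}[Relaxation of the classical mean]
\label{thm:classical-mean}
For the random product code of Theorem~\ref{thm:typical} and \(t\geq Cn^2\),
\begin{equation}
\E_x\,Q(P^tY_3-Y_3^{\eq})\leq Cn^{-1}e^{-ct/n^2}.
\end{equation}
\end{theorem}

\begin{proof}
Let \(\|\partial_ig\|^2\) be \(N^{-1}\) times the sum of the squared
differences of \(g\) over pairs in \(\cX\) that differ only at site \(i\).
Then \(\|\partial_ig\|^2\leq2\|g\|^2\).  For \(g\in L_d^+\),
Eq.~\eqref{eq:up-down} and Lemma~\ref{lem:layers}(a) give
\[
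\sum_i\|\partial_ig\|^2=(q+1)\langle g,(1-\mathsf A)g\rangle
=d\|g\|^2\leq Cn^2\cE_1(g).
\]
Some site \(i\) therefore has \(\|\partial_ig\|^2\leq Cn\cE_1(g)\).  Since
\[
\|\partial_{s_0}g\|=\|\partial_i\tau_{is_0}g\|
\leq\|\partial_ig\|+\sqrt2\,\|(1-\tau_{is_0})g\|,
\]
the same bound holds at \(s_0\).  There are at least \(N/4\) backgrounds, so
\begin{equation}
\E_x|g(x)-g(x')|^2\leq
\begin{cases}
Cn\,\cE_1(g),&g\in L_d^+,\\
8\|g\|^2,&g\in L_d^-.
\end{cases}
\label{eq:insertion}
\end{equation}

The function \(NY_3\) has inner product \(g(x)-g(x')\) with any real \(g\),
and its \(L_0\) component is \(NY_3^{\eq}\).  Write
\(N(P^tY_3-Y_3^{\eq})=h^++h^-\), with \(h^\pm\in\bigoplus_{d\geq1}L_d^\pm\).
Expand \(h^\pm\) in real orthonormal bases of these spaces, and apply
Eq.~\eqref{eq:insertion} to \(g=(P^\dagger)^tf\) for each basis vector \(f\).
Equation~\eqref{eq:trace} gives
\[
\E_x\|h^+\|^2\leq Cn^{-1}e^{-ct/n^2},\qquad
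\E_x\|h^-\|^2\leq Ce^{-ct/n^2}.
\]
By Lemma~\ref{lem:endpoints}(a),
\(Q(h^+/N)=\langle h^+,\widehat Oh^+\rangle\leq C\|h^+\|^2\).
Lemma~\ref{lem:alternating} supplies the factor \(1/n\) for \(h^-\).  The
triangle inequality for \(\sqrt Q\) completes the proof.
\end{proof}

\section{Logarithmic lower bounds}
\label{app:lower}

Both arguments follow the slowest density mode, as in Wilson's lower bound for
the exclusion process~\cite{Wilson2004}.  On basis states, \(P_b\) applies
\(\tau_b\) with probability \(1/2\).  Let \(X\) be the resulting random string
after \(t\) cycles from a deterministic string \(x\).  Its mean evolves by the
even and odd pair-averaging maps \(A_{\rm e}\) and \(A_{\rm o}\).

We use two facts proved in Appendices~C and~E of Ref.~\cite{Sheng2026}.  The
vector \(w=A_{\rm e}(\cos[\pi(i+\frac12)/n])_i\) satisfies
\(A_{\rm e}A_{\rm o}w=\cos^2(\pi/n)\,w\), and
\(\operatorname{Cov}(X_i,X_j)\leq0\) for \(i\neq j\).  Put \(v=A_{\rm o}w\),
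which is nonincreasing, has sum zero, and satisfies \(|v_i|\leq1\).  Then
\begin{equation}
\E\sum_iv_i(2X_i-1)=2\lambda_t\sum_iw_ix_i,\quad
\lambda_t=\cos^{2t}\frac\pi n .
\label{eq:slow-mode}
\end{equation}
In the range \eqref{eq:window}, \(\lambda_t=(1+o(1))e^{-\pi^2t/n^2}\) and
\(n\lambda_t^2\geq cn^\epsilon\).  Because \(\sum_iX_i\) is fixed, each row of
the covariance matrix has absolute sum \(2\operatorname{Var}X_i\leq1/2\).
Including the independent erasure flags, for any \(|\kappa_i|\leq1\),
\begin{equation}
\operatorname{Var}\sum_{i\in E}\kappa_i(2X_i-1)\leq Cn .
\label{eq:linear-variance}
\end{equation}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:all}]
The two codewords have \(\sum_iw_ix_i=\mp n/\pi+O(1)\).  By
Eqs.~\eqref{eq:slow-mode} and \eqref{eq:linear-variance}, the sign of
\(\sum_{i\in E}v_i(2X_i-1)\) identifies the logical value with error
probability \(O(n^{-\epsilon})\), averaged over \(U\) and \(E\).  Measuring
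\(R\) and \(E\) in the computational basis shows that \(D_E\) is at least half
the total variation distance between the two erased patterns.  Hence
\(\cD(t)\geq\frac12-O(n^{-\epsilon})\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
The upper bounds follow from Theorem~\ref{thm:thermalization},
Lemma~\ref{lem:alternating}, and \(\cF\leq\mathfrak r\).  It remains to prove
Eq.~\eqref{eq:wall} for \(\cF\).  Put \(\overline Y=P^tY_3\).  We show that
\(Q(\overline Y)\) is large, and then that two gates of the last layer turn
this into a large variance.

Evolve both codewords with the same transpositions.  The resulting strings
\(X^1\) and \(X^0\) differ only at the position \(\xi\) of the extra particle.
Let \(I=\{0,\ldots,q\}\).  Pair averaging preserves monotonicity, so both
\(\E X_i^1\) and \(\Pr\{\xi=i\}\) are nonincreasing in \(i\).  In particular,
\(\Pr\{\xi\in I\}\geq1/2\).  The function \(h(k)=\sum_{i<k}(2\E X_i^1-1)\) is
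concave, with \(h(0)=0\) and \(h(n)=1\).  Summation by parts bounds the left
side of Eq.~\eqref{eq:slow-mode} by \(3\max_kh(k)\), and concavity gives
\(h(q+1)\geq\frac13\max_kh(k)\).  Thus \(h(q+1)\geq cn\lambda_t\).

Choose \(\theta=c_1\lambda_t\leq1/2\), with \(c_1>0\) small enough that
\(8\theta n\leq p\,h(q+1)\).  Define
\[
\Phi_E(x)=\prod_{i\in E\cap I}[1+\theta(2x_i-1)].
\]
Pointwise,
\(\Phi_E(X^1)-\Phi_E(X^0)\geq\theta\,\Phi_E(X^1)\mathbf 1\{\xi\in E\cap I\}\).
By Eq.~\eqref{eq:linear-variance}, with probability at least \(p/4\) we have
simultaneously \(\xi\in E\cap I\), \(|E|\leq\beta n\), and
\(\sum_{i\in E\cap I}(2X_i^1-1)\geq4\theta n\).  On this event
\(\Phi_E(X^1)\geq e^{3\theta^2n}\), because \(\log(1+y)\geq y-y^2\) for
\(|y|\leq1/2\).  On the other hand, Cauchy--Schwarz gives
\[
|\Tr(\overline Y_E\Phi_E)|^2\leq Q_E(\overline Y)(1+\theta^2)^n.
\]
Averaging over \(|E|\leq\beta n\), we obtain
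\begin{equation}
Q(\overline Y)\geq(p\theta/4)^2e^{5\theta^2n}\geq e^{cn\lambda_t^2}.
\label{eq:large-mean}
\end{equation}

Write \(|B|=Q(B)^{1/2}\), a permutation-invariant seminorm.  The average of
\(\overline Y\) over all site permutations is \(Y_3^{\eq}\), and
\(|Y_3^{\eq}|\leq1\).  Every permutation is a product of at most \(n^2\)
adjacent transpositions.  Some bond \(b\) therefore satisfies
\(|e_b\overline Y|\geq n^{-2}(|\overline Y|-1)\).  It is even, because the odd
transpositions fix \(\overline Y\).

Let \(Y'\) be the result of averaging the circuit with the last-layer gates on
\(b\pm1\) omitted.  Then \(e_bY'=0\), so
\(|e_b\overline Y|\leq2|Y'-\overline Y|\).  Conditioned on those gates, the
diagonal part of the mean of \(UY_3U^\dagger\) is
\[
\prod_{j=b\pm1}[P_j+\zeta_j(1-P_j)]\,Y',
\]
where the \(\zeta_j\) are independent and uniform on \([-1,1]\).  A factor is
omitted if its bond does not exist.  After subtracting \(\overline Y\), this
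is a sum of at most three terms whose random coefficients are orthogonal and
have mean square at least \(1/9\).  With all coefficients set to one, the sum
is \(Y'-\overline Y\).  Neither conditional averaging nor taking the diagonal
increases \(Q\), so
\[
16\,\cF(t)\geq\tfrac1{27}|Y'-\overline Y|^2
\geq cn^{-4}(|\overline Y|-1)^2 .
\]
Since \(n\lambda_t^2\geq cn^\epsilon\), Eq.~\eqref{eq:large-mean} absorbs the
polynomial factor and proves Eq.~\eqref{eq:wall}.
\end{proof}

\end{document}
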